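\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{ex}[defn]{Example}
\newtheorem{nota}[defn]{Notation}
\newcommand{\pp}{{\bf P}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\OO}{{\cal O}}
\newcommand{\E}{{\cal E}}
\newcommand{\proof}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{\hfill$\diamond$\par\smallskip}

\title{The fibres of the Prym map and canonical covers of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the double covers of smooth curves that are not isolated in their fibre of the Prym map, in every genus and for every number of branch points. In particular we find the exceptional locus of the degree $27$ map ${\cal R}_6\to{\cal A}_5$. The key fact is that a family of covers with constant Prym variety gives a fibred surface of slope at most $4$. As applications, we study the rational curves in the fibres, as asked by Ciliberto, Pardini and Tovena, and we prove a converse to their construction of surfaces whose canonical map is $2$-to-$1$ onto a canonical surface.
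\end{abstract}

\section{Introduction}

Let $\pi\colon C'\to C$ be a double cover of smooth curves, with $C$ of genus $g$ and with $r$ branch points, and let ${\cal P}_{g,r}$ be the map sending $\pi$ to its Prym variety. All the fibres of ${\cal P}_{g,r}$ have positive dimension if $r=0$ and $g\le5$, if $r=2$ and $g\le4$, and if $r=4$ and $g\le2$ (see \cite{Do}, \cite{FNS}). For $r\ge6$ the map is injective (\cite{Ik}, \cite{NO2}). In the remaining range it is generically finite but not finite, and one would like to know what it contracts.

For \'etale covers Naranjo \cite{Na} gave the answer when $g\ge13$. In lower genus one knows from \cite{GL} that $C$ must have Clifford index at most $2$, which is no restriction for the Donagi--Smith map in genus $6$ (\cite{DS}). For $r=2,4$ examples were found in \cite{NO1}, \cite{NO2}, \cite{CZ}, and the existence of further ones is stated as an open problem in \cite{GS}.

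Ciliberto, Pardini and Tovena \cite{CPT} met this problem in the theory of surfaces. Extending an example of Beauville, they built infinite series of {\em good canonical covers}, i.e.\ of surfaces whose canonical map has degree $>1$ onto a canonical surface, starting from {\em good generating pairs}. Such a pair gives a rational curve in a fibre of ${\cal P}_{g,0}$. They deduced $g\le12$ from Naranjo's theorem, and they asked for a better knowledge of the fibres and of the rational curves in them.

Here we solve the problem for all $g$ and $r$ (theorem \ref{main}). Besides the hyperelliptic covers there are one bielliptic series and five sporadic families. All of them are known, and they are described in \S\ref{examples}. What we prove is that the list is complete.

The method is global. In \S\ref{general} we show that a contracted curve gives a fibred surface of slope at most $4$. For \'etale covers this can also be read from the class of the Prym--Hodge bundle computed in \cite{FL}. In \S\ref{aux} we prove that in genus $\ge6$ the slope is strictly greater than $4$, unless the fibre is hyperelliptic, trigonal, bielliptic or a plane quintic. Lu and Zuo \cite{LZ} had shown that non-hyperelliptic fibrations of genus $\ge16$ have slope at least $4$. As in \cite{Ko}, \cite{BZ} and \cite{LZ}, we combine Xiao's method \cite{Xi} with the multiplication of differentials. In genus $6$ we use the method of Cornalba and Harris \cite{CH}, after proving the stability of the second Hilbert point. Its semistability was known for Petri general curves (\cite{FJ}). The special curves are dealt with in \S\ref{etale} and \S\ref{ramified}.

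It follows that for $g\ge6$ non-hyperelliptic \'etale covers cannot vary over a rational curve with trivial monodromy on the Prym variety (corollary \ref{rational}). Finally, in \S\ref{surfaces} we show that the link with Prym varieties found in \cite{CPT} does not depend on the construction used there. If a good canonical double cover has a pencil of genus $g$ and $p_g$ is large with respect to $g$, then the curves of the pencil belong to a short list, and either $g\le7$ or they are bielliptic (theorem \ref{covers}). We do not claim that every case of that list occurs, and we say nothing about series without a pencil of bounded genus.

\medskip\noindent{\bf Notation and conventions:} we work over the complex numbers. Divisors and line bundles are not distinguished. The eigenspaces of an involution are marked by the superscripts $\pm$. For the classical theorems on curves we refer to \cite{ACGH}.

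\section{Double covers and the Prym map}

\begin{nota}{\rm Let $\pi\colon C'\to C$ be a connected double cover, with involution $\iota$, branch divisor $\Delta$ of degree $r$ and $\pi_*\OO_{C'}=\OO_C\oplus L^{-1}$. Its Prym variety $P$ has dimension $n=g-1+r/2$. We denote by ${\cal R}_{g,r}$ the moduli space of these covers and we write $K=K_C$. The codifferential of ${\cal P}_{g,r}$ at $\pi$ is the multiplication map
\begin{equation}\label{codiff}
S^2H^0(K+L)\to H^0(2K+\Delta).
\end{equation}
If $C$ is trigonal, $|H|$ is its $g^1_3$.}
\end{nota}

\begin{defn} A {\em contracted curve} is an irreducible curve in a fibre of ${\cal P}_{g,r}$. A cover is {\em movable} if it lies on a contracted curve.

An \'etale cover is a {\em fibre product} if $C'=C_1\times_EC_2$, where $C_i\to E$ are connected double covers of an elliptic curve with disjoint branch loci, and $\iota$ is the product of the two involutions.
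\end{defn}

The movable covers form a closed subset of ${\cal R}_{g,r}$. Our main result is the following:

\begin{thm}\label{main} Assume that $r=0$ and $g\ge6$, or $r=2$ and $g\ge5$, or $r=4$ and $g\ge3$. Then $\pi$ is movable if and only if one of the following holds:
\begin{itemize}
\item[(i)] $C$ is hyperelliptic;
\item[(ii)] $r=0$ and $\pi$ is a fibre product of two ramified covers;
\item[(iii)] $r=0$, $g=6$ and $C$ is trigonal;
\item[(iv)] $r=0$, $g=6$, $C$ is a plane quintic and $h^0(\OO_C(1)-L)$ is odd;
\item[(v)] $r=0$, $g=7$, $C$ is trigonal and $P$ is the Jacobian of a smooth plane quintic;
\item[(vi)] $r=2$, $g=5$, $C$ is trigonal, $\Delta\in|K-2H|$ and $h^0(K-H-L)$ is odd;
\item[(vii)] $r=4$, $g=3$ and $L$ is an odd theta characteristic.
\end{itemize}
\end{thm}

The sufficiency is recalled in the next section. Each of the conditions (ii)--(vii) passes from the general member of a contracted curve to all its non-hyperelliptic members. So for the necessity it is enough to consider general members, and this is done in propositions \ref{r0}, \ref{r4} and \ref{r2}.

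\section{Examples of movable covers}\label{examples}

\begin{ex} Hyperelliptic curves. {\rm For $r\le4$ their double covers are movable: see \cite{Mu} for $r=0$ and \cite{NO2}, Thm.~1.2, for $r=2,4$.}
\end{ex}

\begin{ex}\label{product} Fibre products. {\rm Here $P$ is isogenous to $P_1\times P_2$, where $P_i$ is the Prym variety of $C_i\to E$. If both covers are ramified, then composing $C_1\to E$ with the translations of $E$ gives a contracted curve (cf.\ \cite{Na}).}
\end{ex}

\begin{ex}\label{trigonal} The trigonal construction {\rm (\cite{Re}, \cite{Do} \S2). Let $C$ be trigonal, and assume that either $r=0$, or $r=2$ and $\Delta$ lies in a divisor of $|H|$. These covers correspond bijectively to the maps $D\to\pp^1$ of degree $4$, with $D$ of genus $n$, having monodromy group $A_4$ or $S_4$ and exactly $r/2$ fibres divisible by $2$. Moreover $P\cong JD$. By the Torelli theorem, a contracted curve of such covers is a family of pencils on a fixed curve $D$.

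On a curve of genus $5$ every $g^1_4$ moves, and a plane quintic can be projected from any of its points. Hence the covers (iii) and (v) are movable.}
\end{ex}

\begin{ex}\label{quintic} Plane quintics {\rm (\cite{Be} Ch.~VI, \cite{DS}, \cite{NO1}). Let $C$ be either a smooth plane quintic, with $\Delta=0$, or the normalization of a quintic with one node, with $\Delta$ the inverse image of the node. The second case means that $C$ is trigonal of genus $5$, $\OO_C(1)=K-H$ and $\Delta\in|K-2H|$. In both cases $\OO_C(1)-L$ is a theta characteristic.

If it is even, $\pi$ is the discriminant cover of the net of quadrics through a canonical curve $D$ of genus $5$, and $P\cong JD$. So no contracted curve consists of such covers.

If it is odd, $\pi$ is the discriminant cover of the projection of a smooth cubic threefold $V$ from a line. The cover determines $V$ and the line, and $P$ is the intermediate Jacobian of $V$. The lines of $V$ form the Fano surface, and those with singular discriminant form a curve in it. Hence the covers (iv) and (vi) are movable. (The account of the nodal case in \cite{GS} omits the condition on $\Delta$, which is necessary by theorem \ref{main}.)}
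\end{ex}

\begin{ex} Bitangents. {\rm The covers (vii) are movable by \cite{CZ}, Thm.~5.1. They come from the lines through an Eckardt point of a cubic threefold.}
\end{ex}

\section{Auxiliary results on fibred surfaces}\label{aux}

\begin{nota}\label{fib}{\rm Let $f\colon S\to B$ be a relatively minimal, semistable, non-isotrivial fibration with general fibre $C$ of genus $g\ge2$. Set
$$\omega=\omega_{S/B},\qquad \E=f_*\omega,\qquad \lambda=\deg\E,\qquad \kappa=\omega\cdot\omega .$$
Recall that $\E$ is nef, $\lambda>0$, $\deg f_*\omega^2=\kappa+\lambda$, and that $\omega\cdot\Gamma>0$ for every section $\Gamma$ (\cite{Ar}). We write $R=H^0(K)$ and $R_2=H^0(2K)$.

Let $\mu_1\ge\dots\ge\mu_g\ge0$ be the Harder--Narasimhan slopes of $\E$, and let $x_1,\dots,x_g$ be a basis of $R$ compatible with the filtration. Let $V_k=\langle x_1,\dots,x_k\rangle$, and let $d_k$ be the degree of the moving part of $|V_k|$. We set $\mu_{g+1}=0$, $d_{g+1}=2g-2$ and $e_k=\mu_k-\mu_{k+1}\ge0$, so that $\lambda=\sum ke_k$.}
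\end{nota}

\begin{prop}\label{xiao} {\rm (Xiao, \cite{Xi})} If $1\le i_1<\dots<i_{s+1}=g+1$, then
$$\kappa\ge\sum_{j=1}^s(d_{i_j}+d_{i_{j+1}})(\mu_{i_j}-\mu_{i_{j+1}}).$$
\end{prop}

In \cite{Xi} the indices are ranks of steps of the filtration. One reduces to that case by replacing each index by the largest one with the same slope, which does not decrease the degrees.

\begin{lem}\label{CH} {\rm (cf.\ \cite{CH})} Let ${\cal V}$ be a vector bundle of slope $\mu$ on $B$, let ${\cal M}$ be a line bundle, and let $t\colon{\cal V}^{\otimes m}\to{\cal M}$ be a map whose general value is semistable for the special linear group. Then $\deg{\cal M}\ge m\mu$. If equality holds and the general value is stable, then the general values are all projectively equivalent. The analogous inequality holds for tensors in two bundles.
\end{lem}
\proof The invariants of degree $l$ give sections of ${\cal M}^l\otimes(\det{\cal V})^{-lm/{\rm rk}{\cal V}}$, and one of these is non-zero. If these line bundles have degree $0$, then the map from $B$ to the projective quotient is constant. The proof for two bundles is the same.\qed

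Assume that $C$ is not hyperelliptic. A {\em monomial basis} is a basis $M$ of $R_2$ consisting of products $x_ix_j$. It is {\em adapted} to a chain of subspaces, each given by a set of monomials, if it is obtained by extending step by step a basis of the first one. Define $c_k(M)$ by requiring that $c_k(M)+5k$ be the total degree in $x_1,\dots,x_k$ of the product of all the elements of $M$. Notice that $c_g(M)=g-6$. If $x_i$ is given weight $\mu_i$, then the total weight of $M$ is $5\sum\mu_i+\sum c_k(M)e_k$.

The monomials of weight $\ge t$ lie in the step of the Harder--Narasimhan filtration of $S^2\E$ with slopes $\ge t$, and this maps into the corresponding step for $f_*\omega^2$. So $\deg f_*\omega^2$ is at least the weight of $M$, that is:
\begin{equation}\label{weight}
\kappa-4\lambda\ge\sum c_k(M)e_k .
\end{equation}

We call $C$ {\em ordinary} if $g\ge6$ and $C$ is not hyperelliptic, trigonal, bielliptic or a plane quintic. Then its Clifford index is at least $2$ and its canonical ideal is generated by quadrics. In the next three statements $C$ is ordinary and the basis $x_1,\dots,x_g$ is arbitrary. We set
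$$h_k=\dim V_k^2,\qquad a_k=\dim V_kR,$$
the products being taken in $R_2$. Let $\delta_k$ be the degree of the image of the map given by $V_k$. The index $k$ is {\em normal} if $k=1$ or this image is a rational normal curve, {\em birational} if the map is birational, and {\em intermediate} otherwise.

\begin{lem}\label{numbers} (a) One has $d_k\ge2k$ for $2\le k\le g-2$, and $d_{g-1}\ge2g-3$. If $k$ is normal, then $d_k\ge4k-4$. If $k\ge3$ is not birational, then $d_k\ge2k+2$; in particular $g-1$ is birational.

(b) For $k\ge2$ one has $h_k\ge k+\min(\delta_k,2k-3)$. Hence $h_k$ is at least $2k-1$, $2k$, $3k-3$ for $k$ normal, intermediate, birational respectively.

(c) If $k$ is normal, then $a_k\ge g+3(k-1)$. Moreover
$$a_{g-1}\ge3g-4,\quad a_{g-2}\ge3g-5,\quad a_{g-3}\ge3g-7,\quad a_{g-4}\ge3g-10 .$$
\end{lem}
\proof (a) The first sentence follows from Riemann--Roch and the bound on the Clifford index. If $\delta_k=k-1$ the image is rational, so the map has degree $\ge4$. If $\delta_k=k$ the image has genus $\le1$, so the map has degree $\ge3$. If $\delta_k>k$ and $k$ is not birational, then $d_k\ge2\delta_k\ge2k+2$.

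(b) A general hyperplane section of the image imposes at least $\min(\delta_k,2k-3)$ conditions on quadrics.

(c) If $k\ge2$ is normal, the moving part of $V_k$ is $S^{k-1}U$ for a free pencil $U\subset H^0(A)$ with $\deg A\ge4$. The base point free pencil trick gives $a_k=kg-(k-1)h^0(K-A)$, and $h^0(K-A)\le g-3$ by Clifford's theorem. Next, the space $\pp^s$ defined by $V_k$, where $s=g-k-1$, meets the canonical curve in a finite set. So the quadrics through the curve restrict to at least $s$ independent quadrics on it, and $3g-3-a_k\le\binom{s+2}{2}-s$.\qed

Let $m$ be the first birational index. Since $x_m/x_1$ is not in the field generated by the previous ratios, $x_1x_m,\dots,x_{m-1}x_m$ are independent modulo $V_{m-1}^2$. We fix a monomial basis $M$ containing them and adapted to $V_1^2\subset V_2^2\subset\cdots$, and a monomial basis $N$ adapted to $V_1R\subset V_2R\subset\cdots$.

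\begin{lem}\label{bases} For $i\le k<l\le g$ one has
\begin{align}
c_k(M)&\ge h_k+h_l-\tbinom{l-k+1}{2}-5k,\label{M}\\
c_k(N)&\ge a_k+a_i-i(g-k)-5k.\label{N}
\end{align}
Moreover $c_k(M)\ge h_k-2k$ for $k\le g-2$, and $c_{g-1}(M)\ge g-5$.
\end{lem}
\proof The number $c_k+5k$ counts the monomials with both indices $\le k$, plus those with at least one index $\le k$. In $M$ there are $h_l$ monomials with both indices $\le l$, and at most $\binom{l-k+1}2$ of these have both indices $>k$. In $N$ there are $a_i$ monomials with an index $\le i$, and at most $i(g-k)$ of these have an index $>k$. This proves (\ref{M}) and (\ref{N}).

For $k=g-1$ take $l=g$ in (\ref{M}), and for $m-1\le k\le g-2$ take $l=k+2$. For $k\le m-2$ take $l=k+1$ and add the $k$ monomials $x_1x_m,\dots,x_kx_m$, which have not been counted.\qed

\begin{prop}\label{stable} If $C$ is ordinary of genus $6$, then its second Hilbert point $[S^2R\to R_2]$ is stable for $SL(R)$.
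\end{prop}
\proof Take any basis of $R$ and any weights $\mu_1\ge\dots\ge\mu_6$, not all equal. By the Hilbert--Mumford criterion we must find a monomial basis with $\sum_{k\le5}c_ke_k>0$.

Since $d_4\le10$, the proof of lemma \ref{numbers} gives $\delta_4\ge5$, hence $h_4\ge9$. Put $\epsilon=h_3-5\in\{0,1\}$. Lemma \ref{numbers} also gives
$$h_5\ge12,\quad a_2\ge9,\quad a_3\ge12-\epsilon,\quad a_4\ge13,\quad a_5\ge14.$$
Put $\tau=1$ if $h_5=12$ and $\tau=0$ otherwise. If the point defined by $V_5$ lies on the canonical curve, then exactly $6-4=2$ independent quadrics of the ideal are singular there, and $h_5=13$. So if $\tau=1$ we have $x_6^2\in V_5R$. In that case $a_5=15$, and we choose $M$ without $x_6^2$, which improves (\ref{M}) by one for $l=6$. Writing $c=(c_1,\dots,c_5)$, lemma \ref{bases} gives
$$c(M)\ge(-1,-\tau,\epsilon,1+\tau,2),\qquad c(N)\ge(2,1,-\epsilon,-1-\epsilon,2\tau-2),$$
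where in (\ref{N}) we took $i=1,1,1,3,5$. Therefore:
$$\begin{array}{c|rl}
(\epsilon,\tau)=(0,0)&3c(M)+2c(N)&\ge(1,2,0,1,2)\\
(\epsilon,\tau)=(0,1)&2c(M)+3c(N)&\ge(4,1,0,1,4)\\
(\epsilon,\tau)=(1,0)&2c(M)+c(N)&\ge(0,1,1,0,2)\\
(\epsilon,\tau)=(1,1)&c(M)+c(N)&\ge(1,0,0,0,2).
\end{array}$$
Thus one of $M$, $N$ works, except in the following three cases.

1) $\epsilon=0$ and only $e_3$ is non-zero. A basis adapted to $V_3^2\subset V_3R$ has $c_3=h_3+a_3-15\ge2$.

2) $(\epsilon,\tau)=(1,0)$ and $e_2=e_3=e_5=0$. If $e_4=0$, then $N$ works. Otherwise take a basis adapted to $x_1V_4\subset V_4^2\subset V_4R$, which has $c_1\ge0$ and $c_4\ge2$.

3) $(\epsilon,\tau)=(1,1)$ and $e_1=e_5=0$. Take $N'$ adapted to
$$V_2^2\subset V_2V_3\subset V_2V_4\subset V_2R\subset V_3R\subset V_4R.$$
The first three spaces have dimensions $3$, $5$ and at least $h_4-3\ge6$. So $(c_2,c_3,c_4)$ is at least $(2,1,-1)$ for $N'$, while it is at least $(-1,1,2)$ for $M$. One of these two bases works.\qed

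\begin{prop}\label{slope} In notation \ref{fib}, if $C$ is ordinary then $\kappa>4\lambda$.
\end{prop}
\proof For $g=6$ apply lemma \ref{CH} to $\bigwedge^{15}S^2\E\to\det f_*\omega^2$. It gives $\kappa+\lambda\ge5\lambda$. Equality would make $f$ isotrivial, since $C$ is cut out by its quadrics.

Let $g\ge7$. Proposition \ref{xiao}, applied to all the indices and to the indices $1,g$, gives
$$\kappa-4\lambda\ge\sum\xi_ke_k,\qquad \kappa-4\lambda\ge\sum\xi'_ke_k.$$
Here $\xi_k=d_k+d_{k+1}-4k$, $\xi'_k=2g-2-4k$ for $k<g$, and $\xi'_g=\xi_g=-4$. By lemma \ref{numbers},
$$\xi_1\ge0,\quad \xi_k\ge2\ \ (2\le k\le g-3),\quad \xi_{g-2}\ge1,\quad \xi_{g-1}\ge-1.$$
In addition $\xi_k\ge4k-8$ for $k$ normal and $\xi_k\ge4$ for $k$ intermediate. For $k\le g-2$, the number $c_k(M)$ is at least $-1$, $0$, $k-3$ for $k$ normal, intermediate, birational. In view of (\ref{weight}), it is enough to find a non-negative combination of $c(M)$, $c(N)$, $\xi$, $\xi'$ with all entries positive.

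For $g\ge8$ we have the following lower bounds, whose sums are positive:
$$\begin{array}{c|cccccc}
k&1&2&3&4,\dots,g-2&g-1&g\\ \hline
c_k(M)+\frac13\xi_k&-1&-\frac13&\frac13&\frac43&\frac83&\frac23\\[3pt]
\frac{5}{8(g-3)}\xi'_k&\frac54&\frac34&\frac14&-\frac54&-\frac74&-\frac12
\end{array}$$
For $g=7$, notice that if $5$ is not birational then $\delta_5=6$, so $h_5\ge11$ and $c_5(M)\ge1$. Using (\ref{N}) with $i=1,1,1,1,2,6$ we get:
$$\begin{array}{c|cccccccc}
k&1&2&3\mbox{ normal}&3\mbox{ not normal}&4&5&6&7\\ \hline
10c_k(M)+3\xi_k&-10&-4&2&6&12&22&17&-2\\
4c_k(N)&12&8&4&-4&-8&-12&-8&4
\end{array}$$
Again all the sums are positive.\qed

\section{General properties of contracted curves}\label{general}

\begin{nota}{\rm Let $T$ be a contracted curve, with $g\ge2$. After a finite base change the curves $C'$ are the general fibres of a relatively minimal semistable fibration $Y\to B$ over a curve of genus $b$, and $\iota$ acts on $Y$. Let $f\colon S\to B$ be the relatively minimal model of $Y/\iota$. We may also assume that $f$ is semistable, that the family of Prym varieties is a product, and that the ramification points form sections $F_1,\dots,F_r$ of $Y$. We denote by $\Gamma_i$ their images in $S$ and we set $\psi_i=\omega\cdot\Gamma_i$.}
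\end{nota}

\begin{prop}\label{four} The fibration $f$ is not isotrivial, and
$$\kappa+\psi_1+\dots+\psi_r\le4\lambda .$$
In particular $\kappa<4\lambda$ if $r>0$.
\end{prop}
\proof The maps $x\mapsto2(x-\iota x)$ define a morphism $Y\to P$. It embeds $H^1(P)$ in $H^1(Y)^-$, and the restriction $H^1(P)\to H^1(C')^-$ is an isomorphism. Write the Hodge bundle of $Y$ as $\E\oplus\E^-$. The bundle $\E^-$ is nef of rank $n$, and its dual has $h^1(\OO_Y)^-\ge n$ sections. So $\E^-$ is trivial. Hence $\lambda$ is also the Hodge degree of $Y$. It is positive because $Y$ is not isotrivial, and thus neither is $f$.

Let $\sigma^\pm$ be the signature of $H^2(Y,{\bf R})^\pm$. We have $h^0(K_Y)^-=bn$, so the positive index of $H^2(Y,{\bf R})^-$ is $2bn$ by the Hodge index theorem. The subspace $H^1(B)\otimes H^1(P)$ is non-degenerate of signature $(2bn,2bn)$. Therefore $\sigma^-\le0$.

By the $G$-signature theorem (\cite{AS}, \S6), $\sigma^+-\sigma^-$ is the self-intersection of the smooth curve fixed by $\iota$. The vertical components of this curve have non-positive square. Put $\tau_i=K_{Y/B}F_i=-F_i^2$. Since the signature of $Y$ is $K_{Y/B}^2-8\lambda$, we obtain
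$$K_{Y/B}^2\le8\lambda-\sum\tau_i .$$

The map $Y\dashrightarrow S$ is a morphism outside the isolated fixed points of $\iota$. The pull-back $A$ of $\omega$ is nef, with $A^2\ge2\kappa$ and $AF_i=\psi_i$. Moreover $K_{Y/B}=A+\sum F_i+Z$, with $Z$ effective and vertical. Intersecting with $F_i$ gives $2\tau_i\ge\psi_i$, and
$$K_{Y/B}^2=A^2+(K_{Y/B}+A)\Big(\sum F_i+Z\Big)\ge2\kappa+\sum(\tau_i+\psi_i).$$
The statement follows by comparing the two estimates.\qed

\section{\'Etale covers}\label{etale}

\begin{lem}\label{pencils} Let $D$ be a curve of genus $\ge6$ with infinitely many free pencils of degree $4$ with monodromy $A_4$ or $S_4$. Then $D$ is a plane quintic.
\end{lem}
\proof These pencils are not composed with an involution. By the Castelnuovo--Severi inequality $D$ is neither hyperelliptic nor bielliptic. If it is trigonal, the same inequality shows that it is a smooth curve of type $(3,4)$ on a quadric, and the only such pencil is $|K_D-2g^1_3|$. Since $\dim W^1_4(D)\ge1$, the lemma follows from Mumford's refinement of Martens' theorem.\qed

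\begin{lem}\label{nongalois} Let $r=0$ and let $C$ be bielliptic of genus $g\ge6$. If $\pi$ is not a fibre product, then (\ref{codiff}) is surjective.
\end{lem}
\proof Let $\rho\colon C\to E$ be the double cover and $j$ its involution. Then $K=\rho^*A$, with $\deg A=g-1$ and $\rho_*\OO_C=\OO_E\oplus A^{-1}$. If $j^*L=L$, then $j$ lifts to an involution of $C'$, because it has fixed points, and $\pi$ is a fibre product. So $j^*L\ne L$, and the norm ${\rm Nm}\,L$ is non-trivial.

We claim that ${\cal W}=\rho_*(K+L)$ is semistable. A line subbundle $A'$ with $2\deg A'>g-1$ gives an effective divisor $G\sim\rho^*(A-A')+L$. Since $\deg2(A-A')<\deg A$, the divisor $2G$ is a pull-back. Then $j^*G=G$, against $j^*L\ne L$.

The slope of ${\cal W}$ is $(g-1)/2>2$, so $S^2H^0({\cal W})\to H^0(S^2{\cal W})$ is onto by \cite{Bu}, Thm.~1. Comparing determinants, the kernel of the surjection $S^2{\cal W}\to\rho_*(2K)$ is ${\rm Nm}\,L$, which has no $H^1$.\qed

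\begin{prop}\label{r0} Let $r=0$ and $g\ge6$. A contracted curve whose general member is not hyperelliptic is contained in one of the families of examples \ref{product}, \ref{trigonal}, \ref{quintic}, and its general member satisfies one of (ii)--(v).
\end{prop}
\proof By propositions \ref{slope} and \ref{four}, $C$ is trigonal, a plane quintic or bielliptic. The first case is settled by example \ref{trigonal} and lemma \ref{pencils}, the second by example \ref{quintic}.

In the third case $\pi$ is a fibre product by lemma \ref{nongalois}, and $P_1$, $P_2$ do not vary. The two branch divisors have even degrees adding up to $2g-2\ge10$. So we may assume that $C_2\to E$ has at least $6$ branch points, and then it does not vary, by \cite{Ik}. It follows that $C_1\to E$ is ramified, since $E$ has only three \'etale double covers. The Jacobian of $C_1$ is isogenous to $E\times P_1$, so $C_1$ does not vary either, and the map $C_1\to E$ can only move by translations.\qed

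\begin{cor}\label{rational} Consider a family of \'etale double covers of non-hyperelliptic curves of genus $g\ge6$ over a Zariski open set $U\subset\pp^1$. If the monodromy on $H^1(C',\Z)^-$ is trivial, then the family is isotrivial.
\end{cor}
\proof The family of Prym varieties is $P\times U$. Suppose that the covers vary, and apply proposition \ref{r0}.

In cases (iii), (iv) and (v), the canonical curve $D$, respectively the cubic $V$, is a subvariety of $\pp(T_0P)$ which depends only on the polarized variety $P$, by the Torelli theorems. So the pencils, respectively the lines, give a non-constant map from $U$ to $W^1_4(D)$, respectively to the Fano surface. This is impossible, since both have finite maps to abelian varieties (\cite{CG}).

In case (ii) the bielliptic involution is unique. Its two lifts act differently on $P$, so the monodromy does not exchange them. Thus the covers $C_i\to E$ form families over $U$. The family $C_2\to E$ is isotrivial. Its monodromy is trivial on $H^0(K_{C_2})^-$, which is a very ample system on $E$. So the family of elliptic curves is $E\times U$. The class of the branch divisor of $C_1$ now gives a non-constant map $U\to{\rm Pic}(E)$, a contradiction.\qed

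The assumption on the monodromy is needed: if in example \ref{product} both branch divisors are symmetric, then the contracted curve is dominated by $E/\pm1$. By \cite{CPT}, Thm.~6.1 and Cor.~6.5, a good generating pair gives a non-isotrivial family satisfying this assumption. So its genus is at most $5$.

\section{The other cases}\label{ramified}

In this section $\pi$ is the general member of a contracted curve and $C$ is not hyperelliptic.

\begin{prop}\label{r4} If $r=4$, then $\pi$ satisfies (vii).
\end{prop}
\proof By \cite{GL}, Thm.~1, the map (\ref{codiff}) is onto if $K+L$ is very ample. Hence $L=\OO_C(G)$, with $G$ effective of degree $2$. Let $\phi$ be a function with divisor $\Delta-2G$ and let $\Pi$ be its polar divisor, so that $G\le\Pi\le2G$. Multiplication by $\phi$ identifies (\ref{codiff}) with $S^2H^0(K+G)\to H^0(2K+2G)$. By Noether's theorem the image is the hyperplane
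$$\Lambda=H^0(2K+G)\oplus{\bf C}\eta^2,$$
where $\eta$ is a differential with polar divisor $G$. So $\Lambda$ is the annihilator of the Kodaira--Spencer class of the family.

Near $\pi$, the function $\phi$ deforms and its divisor is supported on disjoint sections. Choose local lifts $v_i$ of $d/dt$ tangent to these sections. The functions $v_i(\log\phi)$ are holomorphic, so the cocycle $(v_i-v_j)(\log\phi)$ is trivial in $H^1(\OO_C)$. For $\alpha\in H^0(K-\Pi+G)$ we have $\alpha\,d\log\phi\in H^0(2K+\Delta)$, and therefore $\alpha\,d\phi\in\Lambda$. We claim that $\phi\alpha$ is holomorphic.

Suppose that $G=x+y$ with $x\ne y$, and write $\Pi=m_xx+m_yy$. Then $\phi\alpha$ has at most simple poles, with residues $c$ and $-c$. The coefficients of the double poles of $\alpha\,d\phi$ are $-m_xc$ and $m_yc$. For an element of $\Lambda$ they are equal, so $c=0$.

Suppose that $G=2x$. A double pole of $\phi\alpha$ would give a pole of order exactly $3$ of $\alpha\,d\phi$, which no element of $\Lambda$ has. A simple pole is excluded by the residue theorem.

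Thus $H^0(K-\Pi+G)=H^0(K-\Pi)$, and $h^0(\Pi)\ge3$. Since $\deg\Pi\le4$, Clifford's theorem gives $g=3$ and $2G=\Pi\sim K$.\qed

Now let $r=2$, $g\ge5$ and $\Delta=p_1+p_2$. Proposition \ref{four} reads
\begin{equation}\label{two}
\kappa+\psi_1+\psi_2\le4\lambda,\qquad \psi_i>0.
\end{equation}
So $C$ is not ordinary. Moreover $\kappa\ge4\lambda$ is known when $C$ is:
\begin{itemize}
\item non-trigonal of genus $5$ (\cite{Ko});
\item bielliptic of genus $\ge6$ (\cite{Ba});
\item a plane quintic, or trigonal of genus $6$ with Maroni invariant $0$ (\cite{BS});
\item trigonal of genus $\ge7$, since $(5g+1)\kappa\ge24(g-1)\lambda$ for semistable trigonal fibrations (\cite{St}).
\end{itemize}
Hence $C$ is trigonal, and either $g=5$, or $g=6$ and $K\sim3H+z$ for a point $z$.

We will use the following remark. A subbundle of $\E$ whose sections vanish to order exactly $m$ along $\Gamma_i$ has a non-zero map to a line bundle of degree $(m+1)\psi_i$, given by the leading coefficient.

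\begin{lem}\label{distinct} The points $p_1$, $p_2$ do not lie in one divisor of $|H|$.
\end{lem}
\proof Otherwise example \ref{trigonal} gives a curve $D$ of genus $g$ with a one-dimensional family of pencils of degree $4$. They are not composed with an involution, and each has exactly one fibre of the form $2G$. If $g=6$, then $D$ is a plane quintic with infinitely many bitangents, which is absurd.

Let $g=5$. By Castelnuovo--Severi $D$ is not hyperelliptic, so $W^1_4(D)$ is a curve of degree $10$ for the polarization $\theta$ of $JD$. The divisors $G$ describe a curve $Z\subset W_2(D)$, which doubling maps birationally into $W^1_4(D)$. Hence $4\,\theta Z\le10$. The abelian subvariety generated by $Z$ has dimension at most $\theta Z$. By the Matsusaka--Ran criterion equality is impossible, because $JD$ is indecomposable. So $Z$ is an elliptic curve with $\theta Z=2$, and dually there is a double cover $D\to E$ of an elliptic curve.

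The chords of the canonical curve spanned by the divisors $G$ pass through the point given by the tangent direction of $Z$. The projection from this point is the double cover. So the $G$ are its fibres, and $|2G|$ is composed with an involution, a contradiction.\qed

\begin{lem} The case $g=6$ does not occur.
\end{lem}
\proof Let $U=H^0(H)$. The canonical curve lies on the scroll of $\OO(3)\oplus\OO(1)$. So $\E$ has a subbundle ${\cal A}$ with general fibre $S^3U$, and $\E/{\cal A}$ has general fibre $U$. Let $\alpha$ and $\beta\ge0$ be their slopes, so that $\lambda=4\alpha+2\beta$. The saturations of ${\cal A}^2\subset{\cal A}\E$ filter $f_*\omega^2$, with quotients ${\cal G}_6,{\cal G}_4,{\cal G}_2$, where ${\cal G}_i$ has general fibre $S^iU$. The maps
$$S^2{\cal A}\to{\cal G}_6,\qquad {\cal A}\otimes\E/{\cal A}\to{\cal G}_4,\qquad S^2(\E/{\cal A})\to{\cal G}_2$$
are generically the multiplication of binary forms. The third gives $\deg{\cal G}_2\ge6\beta$.

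By \cite{Ke}, an unstable point has a destabilizing flag which is invariant under its stabilizer. Since $SL(U)$ acts irreducibly on $S^3U$ and on $U$, the top exterior power of the second map is semistable. So lemma \ref{CH} gives $\deg{\cal G}_4\ge5(\alpha+\beta)$.

By lemma \ref{distinct} there is a basis $u_1,u_2$ of $U$ with $u_i(p_i)=0$. Consider the tensor of degree $30$ in ${\cal A}$ obtained by multiplying the square of the top exterior power of the first map by the symmetric product of the leading coefficients at $p_1$ and $p_2$. Its stabilizer contains the normalizer of the diagonal torus of $SL(U)$. The only proper invariant subspaces are $\langle u_1^3,u_2^3\rangle$ and $\langle u_1^2u_2,u_1u_2^2\rangle$. Give weight $1$ to one of them and $0$ to the other. Then $S^6U$ has a basis of products of total weight $10$, respectively $8$, and twice this exceeds the average weight $15$. So the tensor is semistable.

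The vanishing order of ${\cal A}$ at $p_i$ is $1$ if $p_i=z$ and $0$ otherwise. Hence the two leading coefficients have total degree $<2(\psi_1+\psi_2)$, and lemma \ref{CH} gives $\deg{\cal G}_6+\psi_1+\psi_2>15\alpha$. Adding up,
$$\kappa+\lambda+\psi_1+\psi_2>20\alpha+11\beta\ge5\lambda,$$
against (\ref{two}).\qed

\begin{prop}\label{r2} If $r=2$ and $g\ge5$, then $\pi$ satisfies (vi).
\end{prop}
\proof We know that $C$ is trigonal of genus $5$. By example \ref{quintic} it suffices to show that $\Delta\in|K-2H|$, so assume the contrary. The quadrics through the canonical curve cut out a smooth cubic scroll. Its lines are the rulings and the directrix, and the latter cuts the divisor of $|K-2H|$. By lemma \ref{distinct}, the line $p_1p_2$ is then not on the scroll.

{\em Step 1: $\mu_5=0$ and $S^2\E\to f_*\omega^2$ is surjective.} Let ${\cal I}$ be the kernel of this map. It has rank $3$ and degree $\ge5\lambda-\kappa$, with equality only if the map is surjective. Evaluating the polar form of a quadric at $(p_1,p_2)$ gives a non-zero map from ${\cal I}$ to a line bundle of degree $\psi_1+\psi_2$. By (\ref{two}) its kernel ${\cal J}$, of rank $2$, has degree $\ge\lambda$. So it is enough to prove that $\deg{\cal J}\le\lambda-\mu_5$.

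In suitable coordinates the quadrics of the net are
$$a(y_0y_2-y_1^2)+b(y_0y_4-y_1y_3)+c(y_1y_4-y_2y_3).$$
They have rank $4$ unless $b=c=0$. Every pencil containing this last quadric is equivalent under $SL_2$ to the pencil $c=0$, on which one of the minors of order $4$ is a non-zero multiple of $a^2b^2$. So on any pencil of the net the adjugate matrix vanishes to order at most $2$ at each point.

The adjugate defines a map $S^4{\cal J}\to S^2\E^\vee\otimes(\det\E)^2$, whose target has maximal slope $2(\lambda-\mu_5)$. By the above, it is non-zero on ${\cal J}_1^2\cdot S^2{\cal J}$ for every line subbundle ${\cal J}_1$. If ${\cal J}_1$ destabilizes ${\cal J}$, this bundle has minimal slope $2\deg{\cal J}$. If ${\cal J}$ is semistable, the same holds for $S^4{\cal J}$. In both cases $\deg{\cal J}\le\lambda-\mu_5$.

{\em Step 2: we may assume $d_4=8$.} If $\mu_4=0$, we can choose $V_4$ without base points. Let $\mu_4>0$. By step 1, $\omega$ is relatively base point free, since $\omega^2$ is. A base point of $V_4$ would then give a section $\Gamma$ with $\omega\cdot\Gamma=\mu_5=0$, which is impossible.

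{\em Step 3: $\psi_1+\psi_2\ge\mu_3=e_3+e_4$.} If $V_3$ vanishes to order $\le1$ at both points, then $\psi_i\ge\mu_3/2$. Otherwise, say, $V_3=H^0(K-2p_1)$. This does not vanish at $p_2$, by lemma \ref{distinct}, and $\psi_2\ge\mu_3$.

{\em Step 4: conclusion.} We have $d_2\ge3$ and $d_3\ge5$. Proposition \ref{xiao}, for the indices $\{1,2,3,4\}$, $\{1,2,4\}$ and $\{1,4\}$, shows that $\kappa-4\lambda$ is at least each of
$$-e_1+e_3,\qquad -e_1+3e_2-e_3,\qquad 4e_1-4e_3 .$$
Adding these with coefficients $2,1,1$ and using step 3, we get
$$4(\kappa+\psi_1+\psi_2-4\lambda)\ge e_1+3e_2+e_3+4e_4>0,$$
against (\ref{two}).\qed

This completes the proof of theorem \ref{main}.

\section{Canonical covers}\label{surfaces}

Following \cite{CPT}, a dominant rational map $X\dashrightarrow S$ of degree $\ge2$ between smooth surfaces is a {\em good canonical cover} if $p_g(X)=p_g(S)$ and the canonical map of $S$ is birational. The notion is birational, so a pencil on $S$ may be taken to be a fibration.

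\begin{thm}\label{covers} For every $g$ there is a constant $N(g)$ with the following property. Let $X\dashrightarrow S$ be a good canonical cover of degree $2$ with $p_g(X)>N(g)$, and let $S\to B$ be a fibration of genus $g$. Then $B$ is rational or elliptic, the induced cover $\pi\colon C'\to C$ of the general fibre is connected, and one of the following holds:
\begin{itemize}
\item[(a)] $\pi$ is a fibre product;
\item[(b)] $r=0$ and $g\le5$, or $r=2$ and $g\le4$;
\item[(c)] $\pi$ is one of the covers (iii)--(vii) of theorem \ref{main}.
\end{itemize}
\end{thm}

\begin{lem}\label{faithful} If $C$ is not hyperelliptic and $\pi$ is not a fibre product, then the automorphisms of $C'$ commuting with $\iota$ act faithfully on $H^0(K_{C'})^-$.
\end{lem}
\proof The map $a(x)=x-\iota x$ is generically injective, because $C'$ is not hyperelliptic. If $\gamma\ne1$ acts trivially, then $a\circ\gamma-a$ is a non-zero constant, which has order $2$ since $a\circ\iota=-a$. So $\gamma$ is an involution without fixed points. Also $r=0$, since $a$ vanishes at the ramification points. Then $C'/\gamma$ has genus $g$ and carries $g-1$ anti-invariant forms. Thus $C'/\langle\gamma,\iota\rangle$ is elliptic and $\pi$ is a fibre product.\qed

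\medskip\noindent{\bf Proof of theorem \ref{covers}:} The curve $C$ is not hyperelliptic, because the canonical map of $S$ is birational. Write the direct image of $\omega_{X/B}$ as $\E^+\oplus\E^-$, and put $\lambda=\deg\E^+$. The bundle $\E^-$ is nef, of rank $n>0$; if $C'$ is disconnected, then $n=g$. By assumption $H^0(\omega_B\otimes\E^-)=0$. So Riemann--Roch gives $g(B)\le1$ and $\deg\E^-\le n$. Since $p_g\le\lambda+g$, we have to bound $\lambda$ when the conclusion fails.

First we bound $r$. Let $C'$ be connected, of genus $g'$, and take $X$ relatively minimal. Proposition \ref{xiao} holds without semistability. Together with the Miyaoka--Yau inequality and $\chi(\OO_X)\le\chi(\OO_S)\le\lambda$, it gives
$$(2g'-2)\lambda/g\le K_{X/B}^2\le9\lambda+8(g'-1).$$
So $g'\le9g+1$ as soon as $\lambda\ge8g$, and we may fix $r$.

Let ${\cal R}={\cal R}_{g,r}$, and let ${\cal U}\subset{\cal R}$ be the open set of the non-hyperelliptic covers which are neither movable nor fibre products. In the disconnected case let ${\cal R}={\cal M}_g$, with the Torelli map in place of the Prym map, and let ${\cal U}$ be the non-hyperelliptic locus. The conclusion of lemma \ref{faithful} holds on ${\cal U}$ in both cases. By theorem \ref{main} and the injectivity for $r\ge6$, we may assume $\pi\in{\cal U}$.

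Choose a projective compactification $\overline{\cal R}$ with a morphism to $\overline{\cal M}_g$ and a morphism $\varphi$ to the Satake compactification extending the Prym map. Let ${\cal H}$ be ample on $\overline{\cal R}$, and let ${\cal L}$ be an ample power of the Hodge line bundle on the Satake compactification. The points of ${\cal U}$ are isolated in their fibres. So $\varphi^*\varphi_*{\cal H}^{-1}\to{\cal H}^{-1}$ is onto on ${\cal U}$, by Stein factorization. Hence, for some fixed $l$, the bundle $\varphi^*{\cal L}^l\otimes{\cal H}^{-1}$ is generated by global sections on ${\cal U}$.

Let $u\colon B\to\overline{\cal R}$ be the moduli map, and let $\lambda^\pm_{st}$ be the degrees of the Hodge bundles of a semistable reduction, divided by the degree of the base change. Recall that $\deg\E^\pm-\lambda^\pm_{st}$ is a sum of local terms. The term at $t\in B$ is the sum of the exponents, taken in $[0,1)$, of the action of the local monodromy on the fibre of the semistable Hodge bundle.

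In particular $0\le\lambda^-_{st}\le n$. So the degree of $u^*\varphi^*{\cal L}$ is bounded, and therefore so is that of $u^*{\cal H}$. This bounds $\lambda^+_{st}$ and the number of points $t$ with $u(t)\notin{\cal U}$. At any other point the local monodromy is an automorphism of the smooth cover $u(t)$, and so it has bounded order. If it is non-trivial, then by lemma \ref{faithful} it contributes at least a fixed positive amount to $\deg\E^--\lambda^-_{st}\le n$. So only boundedly many points contribute to $\lambda-\lambda^+_{st}$, each by less than $g$. Thus $\lambda$ is bounded.\qed

\begin{ex} Case (a) occurs for every $g\ge4$. {\rm Let $E'$ be an elliptic curve and $\epsilon$ a point of order $2$. Let $x\colon E'\to\pp^1$ be the quotient by $e\mapsto e+\epsilon$ and $e\mapsto-e$, with $\infty$ among its branch points. Define $C'$ by $y^2=q(x(e))$, with $q$ a general polynomial of degree $g-1$. The involutions
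$$\gamma(e,y)=(e+\epsilon,y),\quad \iota(e,y)=(e+\epsilon,-y),\quad \rho(e,y)=(-e,y)$$
generate a group $G\cong\Z_2^3$, and $C=C'/\iota$ is bielliptic of genus $g$. Let $\Gamma\to\pp^1$ be a $G$-cover with $2m\ge6$ branch points of monodromy $\gamma$, two of monodromy $\rho$ and two of monodromy $\rho\iota$. Let $X$ and $S$ be smooth models of $(C'\times\Gamma)/G$ and $(C\times\Gamma)/G$. Then
$$H^0(K_X)=\bigoplus_\chi H^0(K_{C'})_\chi\otimes H^0(K_\Gamma)_\chi .$$
The form coming from $E'$ has $h^0(K_\Gamma)_\chi=1$. All the other characters of $H^0(K_{C'})$ satisfy $\chi(\gamma\iota)=-1$. For these, $h^0(K_\Gamma)_\chi$ is $0$ if $\chi(\iota)=-1$, and at least $m-1$ if $\chi(\iota)=1$. So $p_g(X)=p_g(S)$ tends to infinity with $m$. The system $|K_S|$ separates the fibres and cuts the complete canonical system on $C$, hence it is birational.}
\end{ex}

\end{document}
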